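\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\mgut{M_{GUT}}
\def\mplr{\overline{M_P}}
\def\av#1{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf When do the Coannihilation and Focus-Point Strips\\ Disappear in Super-GUT Models?}

\vskip 0.2in
{\bf Abstract}
\end{center}

\noindent
We consider minimal supersymmetric SU(5) with soft parameters $m_0$, $m_{1/2}$ and $A_0$ that are universal at a scale $M_{in}>\mgut$. Numerical scans have found that the stau coannihilation strip shrinks, and the focus-point strip moves to larger $m_0$, as $M_{in}$ grows. We derive from the one-loop renormalization-group equations explicit lower bounds on the stau mass and on $|\mu|$. They hold for all $m_0$ and $m_{1/2}$, all complex $A_0$ and any adjoint self-coupling $\lambda'$. At small $\tan\beta$ they yield a critical value of the Higgs--adjoint coupling $\lambda$ above which no choice of soft parameters gives a focus point. For Planck-scale universality, small $\lambda'$ and 10~TeV stops this value is at most $0.63$. For $\lambda=1$ we then find $|\mu|^2\gtrsim0.29\,(m_0^2+|m_{1/2}|^2)$, and the large-$m_0$ branch remains absent for scalar masses up to about $10^8$~GeV. We also give explicit ranges of $A_0$ and $\tan\beta$ without stau coannihilation, which include all $|A_0|\le3m_0$ at small $\tan\beta$.

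\section{Introduction}

The constrained minimal supersymmetric Standard Model (CMSSM) assumes a common scalar mass $m_0$, gaugino mass $m_{1/2}$ and trilinear coupling $A_0$ at the unification scale $\mgut$. Its lightest neutralino, $\chi$, is usually a bino with an excessive relic density. Two well-known exceptions are the strip where $\chi$ coannihilates with the lighter stau~\cite{stauco}, and the focus-point strip~\cite{focus}, where $|\mu|$ is small and $\chi$ has a large Higgsino component.

Do these strips survive if universality holds at a scale $M_{in}>\mgut$? Polonsky and Pomarol~\cite{PP} found that SU(5) running tends to increase $|\mu|$, and Schmaltz and Skiba~\cite{SS} showed that it can lift the stau above the bino when $m_0=A_0=0$. Calibbi, Mambrini and Vempati~\cite{CMV} found no focus point below 5~TeV in an SU(5) seesaw model, and noted that large $A_0$ can restore coannihilation. Ellis, Mustafayev and Olive~\cite{EMO} mapped both strips in minimal SU(5), mainly for $A_0=0$. They located the part of the $(M_{in},\tan\beta)$ plane with no coannihilation strip, and the values of the Higgs--adjoint coupling $\lambda$ that push the focus point beyond $m_0=5$~TeV at $m_{1/2}=300$~GeV. Later studies included the Higgs mass, proton decay and GUT thresholds~\cite{revisited,later}, and Ref.~\cite{revisited} found that $\tan\beta\lesssim6$ is favoured.

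These maps are numerical slices through the parameter space. They do not decide whether a missing strip reappears at larger masses, or for other trilinear and GUT couplings. The explicit analytic results known to us either omit the adjoint Yukawa couplings~\cite{BHS} or keep only leading logarithms~\cite{SS,CMV}.

Here we obtain inequalities that cover all values of the soft parameters at once, with no expansion in the couplings or in $\ln(M_{in}/\mgut)$. Our starting point is an integrated form of the renormalization-group equations (RGEs), of the type found for the MSSM by Auberson and Moultaka~\cite{AM} and by Kazakov and Moultaka~\cite{KM}. The new step is to read its trilinear terms as variances, and to bound them by a comparison argument. The main results are the stau bound (\ref{stau}) and the bounds (\ref{C0})--(\ref{mu}) on $\mu$.

We work throughout with one-loop RGEs, third-generation Yukawa couplings and tree-level matching at $\mgut$. Masses and vacuum conditions are evaluated at tree level at a single scale $Q$, identified with the average stop mass. The inequalities are exact within this framework. The numerical examples follow from closed formulae and one-dimensional quadratures, and no spectrum code was used.

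Section~\ref{sec:rge} contains the integrated RGEs and the resulting bounds at $\mgut$. We treat the stau in Section~\ref{sec:stau} and the focus point in Section~\ref{sec:fp}. Section~\ref{sec:num} evaluates the bounds and compares them with earlier scans, and Section~\ref{sec:sum} concludes.

\section{The Minimal SU(5) RGEs and their Integrated Form}
\label{sec:rge}

In the conventions of~\cite{EMO}, the cubic part of the superpotential is
\beq
W=\tfrac16\lambda'\,{\rm Tr}\,\Sigma^3+\lambda\,{\cal H}_1\Sigma{\cal H}_2+h_{10}\,\epsilon\,\psi\psi{\cal H}_2+h_{\bar5}\,\psi\phi{\cal H}_1 .
\eeq
We label the couplings by $a=10,5,\lambda,\lambda'$, and set $Y_a=(16h_{10}^2,\,\frac12h_{\bar5}^2,\,\lambda^2,\,\frac{21}{20}\lambda'^2)$. Below $\mgut$ the labels are $a=t,b,\tau$, and $Y_a=h_a^2$. We denote by $X_a$ the sum of the three soft squared masses at the vertex $a$.

In each of the two stages we use the variable $z=\ln(Q_0/Q)/8\pi^2$, with $Q_0=M_{in}$ or $\mgut$. The RGEs~\cite{PP,EMO,Martin} are $dg_n^{-2}/dz=b_n$, $M_n\propto g_n^2$ and
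\begin{align}
\frac{d\ln Y_a}{dz}&=\sum_nc_{an}g_n^2-\sum_bK_{ab}Y_b ,\nonumber\\
\frac{dA_a}{dz}&=-\sum_nc_{an}g_n^2M_n-\sum_bK_{ab}Y_bA_b ,\label{rge}\\
\frac{dX_a}{dz}&=2\sum_nc_{an}g_n^2|M_n|^2-\sum_bK_{ab}Y_b\,(X_b+|A_b|^2).\nonumber
\end{align}
In SU(5), $b_5=-3$ and $c_a=(\frac{96}5,\frac{84}5,\frac{98}5,30)$. In the MSSM, $b_n=(\frac{33}5,1,-3)$, $c_t=(\frac{13}{15},3,\frac{16}3)$, $c_b=(\frac7{15},3,\frac{16}3)$ and $c_\tau=(\frac95,3,0)$. The matrices are
\beq
K_{\rm SU(5)}=\begin{pmatrix}9&4&24/5&0\\3&10&24/5&0\\3&4&53/5&1\\0&0&3&3\end{pmatrix},\qquad
K_{\rm MSSM}=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix}.
\eeq
We define $P_{ab}=K_{ab}/K_{bb}$ for $a\ne b$, and $P_{aa}=0$.

Let $A^0_a$ and $X^0_a$ be the solutions with the Yukawa terms of the stage dropped. Then
\beq
A_a=A_a^0-j_a-(Pj)_a,\qquad X_a=X_a^0-i_a-(Pi)_a ,
\label{AX}
\eeq
where $j_a=K_{aa}\int_0^zY_aA_a$ and $i_a=K_{aa}\int_0^zY_a(X_a+|A_a|^2)$. We introduce the weighted integrals
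\beq
\av{F}_a=\int_0^zdz'\,F(z')\,K_{aa}Y_a(z')\,e^{-K_{aa}\int_{z'}^zY_a},\qquad
\av{1}_a=1-e^{-K_{aa}\int_0^zY_a}.
\eeq
The total weight $\av{1}_a$ increases with $z$, and we call its value at the end of the stage $\theta_a$. Writing $\hat A_a=A^0_a-(Pj)_a$, one finds by differentiation that
\begin{align*}
j_a'&=K_{aa}Y_a\,(\hat A_a-j_a),\\
(i_a+|j_a|^2)'&=K_{aa}Y_a\left[X_a^0-(Pi)_a+|\hat A_a|^2-(i_a+|j_a|^2)\right].
\end{align*}
Hence we have exactly (compare~\cite{KM})
\beq
j_a=\av{\hat A_a}_a,\qquad i_a=\av{X_a^0-(Pi)_a}_a+V_a,\qquad V_a=\av{|\hat A_a|^2}_a-|j_a|^2 .
\label{int}
\eeq
We shall use three properties of these equations.

First, $V_a$ is the variance of a variable that takes the values $\hat A_a(z')$ with the above weight, and is zero with the remaining probability. Thus $\sqrt{V_a}$ obeys the triangle inequality. If $\hat A_a$ is real and lies in an interval of length $R$ containing zero, then
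\beq
V_a\le\tfrac14R^2,\qquad\text{and}\qquad V_a\le\theta_a(1-\theta_a)R^2\quad\text{if }\theta_a\le\tfrac12 .
\label{var}
\eeq
For $\hat A_a\ge0$ this follows from $V_a\le j_a(R-j_a)$ and $j_a\le\theta_aR$. In general one splits $\hat A_a$ into positive and negative parts. At the end of the stage the Cauchy--Schwarz inequality also gives $V_a\ge(1-\theta_a)|j_a|^2/\theta_a$.

Secondly, both systems in (\ref{int}) have the form $q_a=F_a-\av{(Pq)_a}_a$ with $P\ge0$. Suppose that functions $q^-\le q^+$ satisfy
\beq
q_a^-\le F_a-\av{(Pq^+)_a}_a,\qquad q_a^+\ge F_a-\av{(Pq^-)_a}_a .
\label{comp}
\eeq
Iteration of the equation preserves the interval $[q^-,q^+]$, and converges because the equation is of Volterra type with a bounded kernel. Therefore $q^-\le q\le q^+$. In particular, if $F_a=\av{\sigma_a}_a$ with non-negative, non-decreasing sources $\sigma_a$, then
\beq
\sigma_a\ge\sum_bP_{ab}\theta_b\sigma_b\ \text{ for all }a\quad\Longrightarrow\quad0\le q_a\le\theta_a\sigma_a .
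\label{pos}
\eeq

Thirdly, let $E_a=\exp\int_0^z\sum_nc_{an}g_n^2$. By (\ref{rge}), the weight in $\av{\cdot}_a$ equals
\beq
K_{aa}Y_a(z)\,\frac{E_a(z')}{E_a(z)}\,\exp\Big(\sum_{b\neq a}K_{ab}\int_{z'}^zY_b\Big).
\label{weight}
\eeq
With $Y_a$ and $f_a=E_a^{-1}\int_0^zE_a$ evaluated at the end of the stage, it follows that
\beq
K_{aa}Y_af_a\le\theta_a\le K_{aa}Y_af_a\prod_b(1-\theta_b)^{-P_{ab}} .
\label{theta}
\eeq

We now apply these properties to SU(5). Let $g$ and $M$ be the gauge coupling and gaugino mass at $\mgut$, where $\lambda$ and $\lambda'$ are also specified. We have $M=\eta\,m_{1/2}$, and define
\beq
\eta=1+\frac{3g^2}{8\pi^2}\ln\frac{M_{in}}{\mgut},\quad\varepsilon=1-\frac1\eta,\quad e=1-\frac1{\eta^2},\quad x=|A_0|,\quad y=|M| .
\eeq
In this stage $f_a=(1-\eta^{1-c_a/3})/[(c_a-3)g^2]$. We assume from now on that
\beq
\varepsilon\le\tfrac1{11},\qquad\theta_{10},\theta_5\le\tfrac15,\qquad\theta_\lambda\le\tfrac35 .
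\label{range}
\eeq
The coupling $\lambda'$ need only remain finite up to $M_{in}$. We check in Section~\ref{sec:num} that (\ref{range}) includes the default couplings of~\cite{EMO}, $\lambda=1$ and $\lambda'=0.1$, up to $\mplr=2.4\times10^{18}$~GeV.

Parametrize the running by $g_5^2(z)/g_5^2(0)=1+(\eta-1)u$, with $0\le u\le1$. Then $A_a^0=A_0-\phi_aM$ and $X_a^0=3m_0^2+\xi_ay^2$. Here $\phi_a=c_a\varepsilon u/3$, and $\xi_a\le2\phi_a$ is $c_a$ times a common increasing function.

For $a=10,5,\lambda$, the weight (\ref{weight}) per unit $u$ is $[1+(\eta-1)u]^{c_a/3-2}$ times a non-increasing function. It is therefore also $\exp(0.46u)$ times a non-increasing function. Its normalized moments are at most those of $\exp(0.46u)$, so that
\beq
\av{u}_a\le0.54\,\theta_a,\qquad\av{u^2}_a\le0.38\,\theta_a .
\label{mom}
\eeq
Given (\ref{range}), the condition in (\ref{pos}) holds both for $\sigma_a=1$ and for $\sigma_a\propto c_a$. Consequently
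\beq
\hat A_a=\alpha_aA_0-\gamma_aM,\qquad1-\sum_bP_{ab}\theta_b\le\alpha_a\le1,\qquad0\le\gamma_a\le\phi_a .
\label{Ahat}
\eeq

We split $i_a=i^X_a+i^V_a$ into the responses to $X^0$ and to $V$. Equation (\ref{pos}) gives $0\le i_a^X\le\av{X_a^0}_a$. By (\ref{var}) and (\ref{Ahat}), $0\le V_a\le R_1^2/4$ with $R_1=x+10\varepsilon y$. Substitution in (\ref{comp}) then verifies that
\beq
-(0.06,\ 0.05,\ 0.20,\ 0.09)\,R_1^2\le i^V_a\le0.31R_1^2 ,
\eeq
whence $-(Pi^V)_a\le R_1^2/9$ for $a=10,5$. For these two couplings (\ref{mom}) also gives $V_a\le\theta_a(x+4\varepsilon y)^2$. Collecting terms, we find at $\mgut$, for $a=10,5$,
\begin{gather}
i_a\le\theta_aB_1,\qquad B_1\equiv3m_0^2+7\varepsilon y^2+\tfrac{10}9(x+5\varepsilon y)^2,\label{B1}\\
|A_a|\le x+6.4\,\varepsilon y,\qquad X_a\le3m_0^2+12.8\,\varepsilon y^2+0.18R_1^2 .\label{gut}
\end{gather}
The individual soft masses at $\mgut$ are
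\begin{align}
m_{10}^2&=m_0^2+\tfrac{12}5ey^2-\tfrac13i_{10}-\tfrac15i_5,&m_{\bar5}^2&=m_0^2+\tfrac85ey^2-\tfrac25i_5,\nonumber\\
m_{{\cal H}_2}^2&=m_0^2+\tfrac85ey^2-\tfrac13i_{10}-\tfrac{24}{53}i_\lambda,&m_{{\cal H}_1}^2&=m_{\bar5}^2-\tfrac{24}{53}i_\lambda ,
\label{mgut}
\end{align}
and the hypercharge trace is $S=m_{{\cal H}_2}^2-m_{{\cal H}_1}^2=\frac25i_5-\frac13i_{10}$.

Below $\mgut$, let $\zeta_n=(1+b_ng^2z)^{-1}$. The gauge parts of $A^0_a$ and $X^0_a$ are again $-\phi_aM$ and $\xi_ay^2$, now with
\beq
\phi_a=\sum_n\frac{c_{an}}{b_n}(1-\zeta_n),\qquad\xi_a=\sum_n\frac{c_{an}}{b_n}(1-\zeta_n^2).
\eeq
The initial values are $(A_{10},X_{10})$ for $t$, and $(A_5,X_5)$ for $b$ and $\tau$. At the scale $Q$ we have $M_1=\zeta_1M$ and~\cite{Martin}
\begin{align}
m_{E_3}^2&=m_{10}^2+G_Ey^2-2sS-\tfrac12i_\tau,\nonumber\\
m_{L_3}^2&=m_{\bar5}^2+G_Hy^2+sS-\tfrac14i_\tau,\label{low}\\
m_{H_u}^2&=m_{{\cal H}_2}^2+G_Hy^2-sS-\tfrac12i_t,\nonumber
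\end{align}
where $s=\frac1{22}(1-\zeta_1)$, $G_E=\frac2{11}(1-\zeta_1^2)$ and $G_H=\frac32(1-\zeta_2^2)+\frac14G_E$.

\section{The Stau Coannihilation Strip}
\label{sec:stau}

In this Section we take $\theta_b,\theta_\tau\le1/5$, corresponding to $\tan\beta\lesssim30$. We also take $0.14\le g^2z\le0.189$ at the scale $Q$, corresponding to $Q\simeq1$--$100$~TeV. We show that, {\it for all $m_0$, $m_{1/2}$ and $A_0$,}
\beq
\boxed{\;m_{\tilde\tau_1}^2\ge m_0^2+\left(\tfrac{12}5e+G_E\right)y^2-kB_1-\tfrac12\theta_\tau B_2-|m_{LR}^2|\;}
\label{stau}
\eeq
where $m_{LR}^2=m_\tau(A_\tau-\mu^*\tan\beta)$, $k=\frac13\theta_{10}+\frac25\theta_5$ and
\beq
B_2=3m_0^2+(13\varepsilon+1.1)\,y^2+1.2\left[x+(7\varepsilon+\tfrac23)y\right]^2 .
\eeq

The task is to bound $i_\tau=\av{X^0_\tau-\frac12i_b}_\tau+V_\tau$. In the stated range, $\phi_t,\phi_b\le2.9$, $\phi_\tau\le0.65$ and $\xi_\tau\le1.1$. Eliminating $q_t$ and $q_\tau$ from the MSSM system gives
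\beq
q_b=H+\left\langle\tfrac1{36}\av{q_b}_t+\tfrac18\av{q_b}_\tau\right\rangle_b,\qquad H=F_b-\left\langle\tfrac16F_t+\tfrac14F_\tau\right\rangle_b .
\eeq
The operator acting on $q_b$ is positive, with norm below $0.0106$. Hence $-h_1\le H\le h_2$, for constants $h_{1,2}\ge0$, implies $-1.011h_1\le q_b\le1.011h_2$. We consider the three kinds of source in turn.

The initial values give constant sources $(\sigma_{10},\sigma_5,\sigma_5)$, for which we write $\sigma_5-\frac12q_b=w\sigma_{10}+w'\sigma_5$. The choices $(\sigma_{10},\sigma_5)=(1,0)$, $(0,1)$ and $(1,1)$ give $H\le0$, $H\le\frac15$ and $H\ge0$ respectively. Thus $w,w'\ge0$ and $w+w'\le1$. The contributions of the initial values to $\hat A_\tau$ and to $X_\tau^0-\frac12i_b$ therefore obey the bounds (\ref{gut}).

For the gauge sources $\sigma=\phi$ or $\xi$ we have $0\le H\le\sigma_b/5$. This is because $c_b-\frac16c_t-\frac14c_\tau=(-\frac{23}{180},\frac74,\frac{40}9)$ and $\zeta_1\le\zeta_2$. These sources add at most $1.1y^2$ to $X_\tau^0-\frac12i_b$, and at most $0.65y$ to $|\hat A_\tau|$. Hence $V_\tau\le\theta_\tau[x+(6.4\varepsilon+0.65)y]^2$.

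Finally we consider the variances. Every $|A_a^0|$ is bounded by $R_2=x+(6.4\varepsilon+2.9)y$, so $|j_b|\le R_2/4$. It follows that $\sqrt{V_t}\le R_2/2+R_2/24$, and so $V_t\le0.3R_2^2$, while $V_\tau\le0.2R_2^2$. For $F=V$ we then have $H\ge-0.02R_2^2$, which gives $-\frac12i_b^V\le0.011R_2^2$.

Adding these contributions,
\begin{align}
i_\tau/\theta_\tau\le{}&3m_0^2+(12.8\varepsilon+1.1)y^2+0.18R_1^2\nonumber\\
&+[x+(6.4\varepsilon+0.65)y]^2+0.011R_2^2\ \le\ B_2 ,
\label{itau}
\end{align}
where the last step compares the coefficients of $x^2$, $xy$ and $y^2$.

In both $m_{E_3}^2$ and $m_{L_3}^2$, the quantities $i_{10}$, $i_5$ and $i_\tau$ enter with negative coefficients of magnitude at most $\frac13$, $\frac25$ and $\frac12$. Moreover, $G_H-G_E>0.2>\frac45e$. By (\ref{B1}) and (\ref{itau}), both soft masses are at least the right-hand side of (\ref{stau}) without its last term. The $D$-terms of both staus are positive, and mixing lowers the smaller eigenvalue by at most $|m_{LR}^2|$. This proves (\ref{stau}).

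\section{The Focus-Point Strip}
\label{sec:fp}

An electroweak vacuum with $\tan\beta>1$ has $m_{H_d}^2>m_{H_u}^2$, and therefore
\beq
|\mu|^2+\tfrac12M_Z^2=-m_{H_u}^2+\frac{m_{H_d}^2-m_{H_u}^2}{\tan^2\beta-1}\ge-m_{H_u}^2 .
\label{ewsb}
\eeq
We define $\delta=1-\frac32\theta_t$ and $\kappa=\frac{24}{53}(1-\frac12\theta_t)$, and assume that $\delta\ge s$. This holds for $\theta_t\le0.64$ and $Q\ge1$~TeV. Equations (\ref{int}), (\ref{mgut}) and (\ref{low}) give the identity
\begin{align}
-m_{H_u}^2={}&-\delta\,m_0^2+\kappa\,i_\lambda+\tfrac13(\delta-s)\,i_{10}-\tfrac15(\theta_t-2s)\,i_5-\tfrac1{12}\av{i_b}_t\nonumber\\
&+\tfrac12V_t+\left[\tfrac12\av{\xi_t}_t-G_H+\tfrac{16}5(\theta_t-\tfrac12)e\right]y^2 .
\label{master}
\end{align}
The first term produces the CMSSM focus point, and the second opposes it. We note that $i_\lambda$ cancels in $S$. Thus $\lambda$ acts mainly by lowering $m_{{\cal H}_2}^2$ relative to $m_{10}^2$, rather than through $S$ as suggested in~\cite{EMO}.

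We begin with the coefficient $C_0$ of $m_0^2$ in (\ref{master}). For this purpose we set $m_0=1$ and $A_0=M=0$. Equation (\ref{pos}) gives $0\le i_a\le3\theta_a$ in SU(5), and then (\ref{int}) gives $i_a\ge3\theta_a(1-\sum_bP_{ab}\theta_b)$. By (\ref{AX}), $X_{10}$ and $X_5$ lie between $1.34$ and $3$. So (\ref{pos}) also applies in the MSSM, whatever the values of $\theta_b$ and $\theta_\tau$, and $0\le i_b\le3\theta_b$. Hence
\beq
C_0\ge\kappa\,\theta_\lambda\left(3-\theta_{10}-\tfrac65\theta_5-\theta_{\lambda'}\right)-\delta-\theta_t\left(\tfrac35\theta_5+\tfrac14\theta_b\right).
\label{C0}
\eeq

In the rest of this Section we neglect the $b$ and $\tau$ Yukawa couplings, as is appropriate for $\tan\beta\lesssim10$. Since $\frac{24}{53}\delta\le\kappa$, the same estimates then bracket $C_0$:
\beq
C_0^+-\kappa\theta_\lambda(2\theta_{10}+\theta_{\lambda'})\le C_0\le C_0^+\equiv3\kappa\theta_\lambda+(\delta-s)\theta_{10}-\delta .
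\label{bracket}
\eeq
If $C_0>0$, there is no focus point with $m_0\gg x,y$. Conversely, the coefficient of $m_0^2$ in $m_{H_d}^2=m_{{\cal H}_1}^2+G_Hy^2+sS$ is at most one. So, if $C_0^+<-\cot^2\beta$, the value of $|\mu|^2$ required by (\ref{ewsb}) is negative for $m_0\gg x,y$, and the boundary of electroweak symmetry breaking survives.

A positive $C_0$ does not by itself exclude a small $\mu$ obtained by tuning $A_0$ against $m_0$ and $m_{1/2}$. To address this, let $\bar\phi=z/f_t-1$, and suppose that $0.48\le\theta_t\le0.64$ and $0.9\le\bar\phi\le1.7$. These ranges correspond to $Q\simeq1$--$100$~TeV. We show that, {\it for all $m_0$, $m_{1/2}$ and complex $A_0$,}
\beq
\boxed{\;|\mu|^2+\tfrac12M_Z^2\ge C_0\,m_0^2+C_M\,|M|^2\;}
\label{mu}
\eeq
where
\beq
C_M=\tfrac12\theta_t\left[\phi_t(1+\bar\phi)-\bar\phi^2\right]-G_H+\tfrac{16}5(\theta_t-\tfrac12)e-\tfrac16\bar\phi .
\eeq

The MSSM stage now has the standard top-only solution~\cite{ILM}. Its weight is proportional to $E_t$, and one has $\phi_tE_t=zE_t'$ and $(\xi_t+\phi_t^2)E_t=(z^2E_t')'$. Integrating these relations gives $\av{\phi_t}_t=\theta_t\bar\phi$ and
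\beq
\av{\xi_t}_t\,y^2+V_t=\theta_t\left[\phi_t(1+\bar\phi)-\bar\phi^2\right]y^2+\theta_t(1-\theta_t)\,|A_{10}-\bar\phi M|^2 .
\eeq
The gaugino parts of $i^X_\lambda$ and $i^X_{10}$ are non-negative. It therefore suffices to prove that
\beq
\Phi\equiv\kappa\,i^V_\lambda+\tfrac13(\delta-s)\,i^V_{10}+\tfrac12\theta_t(1-\theta_t)|A_{10}-\bar\phi M|^2\ge-\tfrac16\bar\phi\,y^2 .
\label{Phi}
\eeq
Since $\Phi$ is a Hermitian form in $(A_0,M)$ with real coefficients, we need only consider $M=y$ and $A_0=\pm x$.

Let $R$ be the length of an interval containing zero and all the SU(5) functions $\hat A_a$. By (\ref{var}), $V_{10}\le0.16R^2$ and $V_\lambda,V_{\lambda'}\le0.25R^2$. Eliminating $i^V_{10}$ and $i^V_{\lambda'}$ gives
\beq
i^V_\lambda=V_\lambda-\tfrac13\av{V_{10}+V_{\lambda'}}_\lambda+\tfrac1{53}\left\langle8\av{i^V_\lambda}_{10}+5\av{i^V_\lambda}_{\lambda'}\right\rangle_\lambda .
\eeq
The last operator is positive, with norm at most $0.075$. Summing its geometric series, we find
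\beq
V_\lambda-0.148\,\theta_\lambda R^2\le i^V_\lambda\le0.271R^2 ,
\eeq
and hence $i^V_{10}\ge-\frac{24}{53}\av{i^V_\lambda}_{10}\ge-0.025R^2$. In our range of $\theta_t$ we have $\delta/3\le0.28\kappa$ and $\frac12\theta_t(1-\theta_t)\ge0.36\kappa$. Thus
\beq
\Phi/\kappa\ge V_\lambda-(0.148\,\theta_\lambda+0.007)R^2+0.36\,(A_{10}-\bar\phi y)^2 ,
\label{cases}
\eeq
in which the coefficient of $-R^2$ is at most $0.096$.

Equation (\ref{Ahat}) gives, for $a=10,\lambda,\lambda'$,
\beq
\alpha_a\ge(0.728,\ 0.6,\ 0.83),\qquad\gamma_a\le(0.582,\ 0.594,\ 0.91)\,u .
\label{ag}
\eeq
By (\ref{AX}) and (\ref{pos}), at $\mgut$ we also have $A_{10}=\alpha A_0-\gamma y$ with $\alpha\ge0.528$ and $0\le\gamma\le0.582$. There are three cases.

(i) If $A_0=-x$, we may take $R=x+y$. The last term of (\ref{cases}) is at least $0.36\,(0.528R)^2\ge0.1R^2$, so $\Phi\ge0$.

(ii) If $A_0=x\le1.1y$, we may take $R=2.01y$, so $\Phi/\kappa\ge-0.39y^2$.

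(iii) If $A_0=x>1.1y$, then (\ref{ag}) places every $\hat A_a$ in $[0,x]$, and we may take $R=x$. The lower bound on the variance, together with (\ref{mom}), gives $V_\lambda\ge0.36\,\theta_\lambda(1-\theta_\lambda)(x-0.54y)^2$. Using $\theta_\lambda\le3/5$, and setting $x_0=1.9(\bar\phi+0.582)y$, we obtain
\begin{align}
\Phi/\kappa&\ge-0.01x^2-0.1xy+0.1\left[\max(x-x_0,0)\right]^2\nonumber\\
&\ge-0.01x_0^2-0.1x_0y-(0.02x_0+0.1y)^2/0.36 .
\end{align}
The last expression is concave in $\bar\phi$. It equals $-0.429y^2$ at $\bar\phi=0.9$ and $-0.718y^2$ at $\bar\phi=1.7$.

In all three cases $\Phi\ge-0.48\,\kappa\bar\phi\,y^2$. Since $\kappa<0.345$, this proves (\ref{Phi}) and hence (\ref{mu}).

\section{Results for Different $M_{in}$, $\lambda$ and $\tan\beta$}
\label{sec:num}

We take $\mgut=1.5\times10^{16}$~GeV and, unless otherwise stated, $g^2=0.49$. At $\mgut$ we allow $Y_{10}\le0.25$ and $Y_5\le0.055$, the latter covering $\tan\beta\lesssim29$.

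We first check (\ref{range}) for $\lambda\le1$, $\lambda'\le0.7$ and $M_{in}\le\mplr$. If $\theta_a\le(0.2,0.05,0.6,0.1)$, then (\ref{theta}) gives the strictly smaller bounds $(0.17,0.046,0.59,0.09)$. The $\theta_a$ grow continuously from zero as $M_{in}$ is raised, so they never leave this box.

Following~\cite{EMO}, we regard coannihilation as requiring $m_\chi/m_{\tilde\tau_1}\ge0.9$, with $m_\chi\simeq|M_1|$. At $Q=1$~TeV we have $\zeta_1=0.446$ and $f_\tau=0.278$. With $h_\tau=0.0102/\cos\beta$, (\ref{theta}) gives $\theta_\tau\le1.3\times10^{-4}/\cos^2\beta$. Apart from the mixing term, (\ref{stau}) then excludes coannihilation whenever
\beq
m_0^2+\left(\tfrac{12}5e-0.10\right)y^2>kB_1+\tfrac12\theta_\tau B_2 .
\label{crit}
\eeq

Table~\ref{tab:stau} lists the consequences. In each row $9/p_2+p_1^2/p_3<1$, so by the Cauchy--Schwarz inequality the excluded region for $\tan\beta\le6$ contains all $|A_0|\le3m_0$. For these values of $\tan\beta$ the mixing term is of order $10~{\rm GeV}\times|\mu|$, a small correction for TeV-scale masses. At larger $\tan\beta$ it can sustain a low-mass remnant of the strip, as seen in~\cite{CMV,EMO}, and one must use (\ref{stau}) in full.

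\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccc|cc|cc}
&&&&\multicolumn{2}{c|}{$A_0=0$}&\multicolumn{2}{c}{$\tan\beta\le6$}\\
$M_{in}$ [GeV]&$\varepsilon$&$9f_{10}$&$\frac{53}5f_\lambda$&$k\le$&$\tan\beta\le$&$k\le$&$(p_1,p_2,p_3)$\\\hline
$10^{17}$&0.0341&0.194&0.228&0.033&17&0.025&$(0.33,\,29,\,1.6)$\\
$5\times10^{17}$&0.0613&0.328&0.385&0.056&26&0.042&$(0.41,\,17,\,3.2)$\\
$2.4\times10^{18}$&0.0863&0.438&0.512&0.075&29&0.056&$(0.51,\,12,\,3.9)$
\end{tabular}
\caption{\it Regions where (\ref{crit}) holds for all $\lambda$ and $\lambda'$ allowed by (\ref{range}). For $A_0=0$ it holds for all $m_0$ and $m_{1/2}$, up to the listed $\tan\beta$. For $\tan\beta\le6$ it holds if $(|A_0|+p_1|M|)^2\le p_2m_0^2+p_3|M|^2$. The bounds on $k$ follow from (\ref{theta}).}
\label{tab:stau}
\end{table}

Some restriction on $A_0$ is unavoidable. For $\lambda=0$ and small $\tan\beta$, (\ref{int}) is explicit~\cite{BHS}. With $M_{in}=\mplr$ and $Y_{10}=0.25$, it restores coannihilation near $|A_0-0.3M|^2\simeq29m_0^2+9|M|^2$. Our range of $|A_0|$ is thus within a factor of two of the largest possible.

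The limits on $\tan\beta$ are sufficient conditions only. On the slice $A_0=0$, $\lambda=1$, the scan of~\cite{EMO}, which also imposes experimental cuts, reaches $\tan\beta\simeq20$ at $10^{17}$~GeV and $47$ at $\mplr$. We do not improve these two numbers. The gain from (\ref{stau}) is that it holds away from that slice.

We now turn to the focus point. At small $\tan\beta$, (\ref{theta}) and (\ref{C0}) show that $C_0>0$ if
\beq
\lambda^2>\lambda_*^2\equiv\frac{5\,(2-3\theta_t)}{24f_\lambda\,(2-\theta_t)(2.8-\theta_{\lambda'})} .
\label{lstar}
\eeq
Table~\ref{tab:fp} gives $\lambda_*$ and $C_M$ for representative inputs $g^2$ and $h_t(Q)$. In every row $C_M>0$. Hence, for $\lambda>\lambda_*$ within (\ref{range}), $\mu$ cannot approach zero for any $m_0$, $m_{1/2}$ and $A_0$ that give this stop mass. In the first two rows $C_M>\zeta_1^2$, so that also $|\mu|>|M_1|$ up to terms of order $M_Z^2$, and $\chi$ cannot be Higgsino-like.

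\begin{table}[ht]
\centering\small
\begin{tabular}{c|cc|ccccc|cc}
$Q$ [TeV]&$g^2$&$h_t$&$\theta_t$&$\phi_t$&$\bar\phi$&$\zeta_1^2$&$C_M\ge$&$\lambda_*(10^{17}~{\rm GeV})$&$\lambda_*(\mplr)$\\\hline
1&0.49&0.84&0.62&2.86&1.61&0.20&0.76&0.61 (0.75)&0.41 (0.50)\\
10&0.46&0.76&0.55&2.20&1.23&0.23&0.29&0.94 (1.15)&0.63 (0.77)\\
100&0.44&0.70&0.48&1.78&1.00&0.26&0.05&1.16 (1.42)&0.77 (0.94)
\end{tabular}
\caption{\it Couplings above which there is no focus point. The first entries are for $\theta_{\lambda'}\le0.1$, and those in parentheses for arbitrary $\lambda'$. We take $f_\lambda$ from Table~\ref{tab:stau}, which is conservative for $g^2<0.49$.}
\label{tab:fp}
\end{table}

The values at $10^{17}$~GeV lie above $\lambda\simeq0.6$, where the focus point of~\cite{EMO} crosses $m_0=5$~TeV. Crossing that contour does not mean that the strip has gone. For $\lambda=0.6$, small $\lambda'$ and $Q=10$~TeV, (\ref{bracket}) gives $C_0^+<-0.07$, so the boundary of electroweak symmetry breaking is still present for $\tan\beta\ge4$.

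The outcome is different for the default couplings of~\cite{EMO}, $\lambda=1$ and $\lambda'=0.1$, with $M_{in}=\mplr$. Here $\theta_\lambda\ge0.512$ and $\theta_{\lambda'}\le0.002$, so that
\beq
C_0\ge1.17\,(\theta_t-0.30)\qquad\text{for }\theta_t\ge0.30 .
\eeq
At $Q=10$~TeV this gives $|\mu|^2+\frac12M_Z^2\ge0.29\,(m_0^2+|m_{1/2}|^2)$ for every $A_0$. The large-$m_0$ branch can return only when $\theta_t$ has fallen to $0.30$. This happens at $Q\sim10^8$~GeV, where $g^2\simeq0.38$ and $h_t\simeq0.57$. That is four orders of magnitude beyond the 5~TeV limit of~\cite{EMO}, and is roughly the largest scalar mass that the Higgs mass permits in a split spectrum~\cite{GS}.

\section{Summary}
\label{sec:sum}

We have derived lower bounds on $m_{\tilde\tau_1}$ and $|\mu|$ in the super-GUT CMSSM that hold for all values of the soft parameters and for any $\lambda'$. They show that the two strips have different fates. Stau coannihilation is absent over an explicit range of $A_0$, but returns when $A_0$ is large enough. At small $\tan\beta$ and for stop masses of 1--100~TeV, the focus point is absent for every $A_0$ once $\lambda$ exceeds the value (\ref{lstar}).

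We have not treated couplings outside (\ref{range}), and at large $\tan\beta$ we have bounded only the $m_0^2$ coefficient in $|\mu|^2$. Two-loop running and threshold corrections, including those to the gaugino masses at $\mgut$~\cite{revisited}, will shift the tabulated numbers. They matter most for $\lambda_*$ at 1~TeV, where $\delta$ is small, and for $C_M$ at 100~TeV. Imposing the Higgs mass or the proton lifetime can only reduce the allowed regions further.

\end{document}
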